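\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\swapnumbers \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation and remarks}[theorem]{Notation and Remarks}
\newtheorem{notation and definition}[theorem]{Notation and Definition}

\newcommand\reg{\operatorname{reg}}
\newcommand\res{\operatorname{res}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\PP{\mathbb{P}}
\newcommand\HH{\mathbb{H}}
\newcommand\LL{\mathbb{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}

\begin{document}

\title[REGULARITY AND SECTIONAL GENUS OF SURFACES]
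      {REGULARITY AND SECTIONAL GENUS OF SMOOTH PROJECTIVE SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Castelnuovo-Mumford regularity of smooth nondegenerate
complex surfaces $X \subset \PP^r$ of degree $d$, codimension
$c \geq 3$ and sectional genus $g$. Lazarsfeld proved that
$\reg(X) \leq d-c+1$, and for curves Noma lowered the same bound by
$\min\{g,c-1\}$. We extend Noma's bound, up to the additive constant
$2$, to all smooth surfaces except the irrational ruled ones, for
which $g$ is replaced by $g-h^1(\cO_X)$. In particular every non-ruled
surface satisfies $\reg(X) \leq d-2c+4$. More generally, if
$h^0(\omega_X(2-a)) \geq c-2$ for some $a \geq 1$, then
$\reg(X) \leq d-(a+1)(c-1)+2a$. Divisors on rational normal scrolls
show that this is optimal up to the summand $2a$.
\end{abstract}

\maketitle \thispagestyle{empty}

\section{Introduction}

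\noindent Let $X \subset \PP^r$ be a nondegenerate complex projective
variety of degree $d$ and codimension $c$. A coherent sheaf
$\mathcal{F}$ on $\PP^r$ is called $m$-\textit{regular} if
\begin{equation*}
H^i(\PP^r,\mathcal{F}(m-i)) = 0 \mbox{ for all } i \geq 1,
\end{equation*}
and $\reg(X)$ denotes the smallest $m$ for which the ideal sheaf of
$X$ is $m$-regular. This number bounds the degrees of the equations of
$X$. Hence it also bounds the length of $X \cap \LL$ for every line
$\LL \not\subset X$.

Eisenbud and Goto \cite{EG} conjectured the inequality
\begin{equation}\label{eq:EG}
\reg(X) \leq d-c+1.
\end{equation}
It holds for curves by Gruson-Lazarsfeld-Peskine \cite{GLP}, and for
smooth surfaces by R. Lazarsfeld \cite{L1}, who improved a result of
H. Pinkham \cite{P}. It fails for some singular varieties (see
\cite{MP}). For curves, A. Noma \cite{N} discovered that the genus
lowers the bound: a curve $X$ of arithmetic genus $g$ satisfies
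\begin{equation}\label{eq:Noma}
\reg(X) \leq d-c+1-\min\{g,c-1\},
\end{equation}
unless it is linearly normal of degree $d \geq 2g+2$.

One would like to know whether a bound of the form \eqref{eq:Noma}
holds for smooth surfaces, with $g$ the sectional genus. This is tied
to the problem of describing the varieties whose regularity is maximal
or nearly maximal, about which little is known beyond curves (cf.
\cite[Introduction]{KP1}). The closest earlier result is due to S. Kwak
and J. Park \cite[Theorem 1.4]{KP2}. They generalize Noma's bound for
smooth varieties whose structure sheaf is $2$-regular, a hypothesis
which forces the curve sections to be nonspecial. Lazarsfeld's method
is also known to give more than \eqref{eq:EG} if $X$ is linearly
normal, lies on no quadric and has $H^1(X,\cO_X)=0$ (cf. \cite{L1},
\cite{Kw}).

In this paper we prove such a bound for all smooth surfaces, with no
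assumption on their cohomology. Let $X$ be a smooth surface with
$c \geq 3$, and for $a \geq 1$ put $h_a := h^0(X,\omega_X(2-a))$. In
Theorem \ref{thm:main} we show that
\begin{equation}\label{eq:main}
\reg(X) \leq d-c+1-a \cdot \min\{h_a-1,\,c-3\} \quad \mbox{whenever }
h_a \geq 1.
\end{equation}
Here $h_1 = g+\chi(\cO_X)-1$, and $h_2$ is the geometric genus $p_g$.
So, in Corollary \ref{cor:main} we obtain the following consequences,
in which ``ruled'' means birationally ruled.
\begin{itemize}
\item[(a)] If $X$ is not ruled, then $\reg(X) \leq d-2c+4$.
\item[(b)] If $X$ is not an irrational ruled surface, then
$\reg(X) \leq d-c+3-\min\{g,c-1\}$.
\item[(c)] If $p_g \geq c-2$, then $\reg(X) \leq d-3c+7$.
\item[(d)] If $\reg(X) \geq d-c+1-t$ with $0 \leq t \leq c-4$, then
$X$ is ruled and $g-h^1(X,\cO_X) \leq t+1$.
\end{itemize}
For every $d \geq (a+1)c$ there are smooth surfaces with
$h_a \geq c-1$ which have a $(d-(a+1)(c-1))$-secant line (see Example
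\ref{ex:scroll}). Thus \eqref{eq:main} determines the largest
regularity of a surface with $h_a \geq c-2$ up to an error of at most
$2a$, which depends neither on $d$ nor on $c$.

The proof starts from Lazarsfeld's vector bundle $\cE$ on $\PP^3$,
which is attached to a general projection of $X$ and whose first Chern
class accounts for \eqref{eq:EG}. A section of $\omega_X(2-a)$ defines
a map $\cE \to \cO_{\PP^3}(-a-2)$. Passing to the kernel improves the
estimate by $a$, as long as the maps in use are independent outside a
finite set. To prove this independence we study the pencils of
hyperplanes at which it fails on a general curve section $\cC$ of $X$.
If there are too many of them, they sweep out a linear space, namely the
space of hyperplanes through one point (Section \ref{sec:pencils}). The
projection of $\cC$ from this point is then controlled by placing $X$
on a rational scroll (Section \ref{sec:cones}).

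\begin{remark}
$(1)$ We do not reach the exact analogue of \eqref{eq:Noma}. We do not
know whether the constant $2$ lost in statement (b) is needed when $d$
is large. For irrational ruled surfaces we obtain (b) only with
$g-h^1(X,\cO_X)$ in place of $g$. In particular we get nothing new for
scrolls.

\noindent $(2)$ The bundle $\cE$, Lemma \ref{lem:Lazarsfeld} and the
use of exterior powers in Lemma \ref{lem:kernel} come from \cite{L1}.
The bundle in Lemma \ref{lem:log} is a variant of the logarithmic
bundle of a hyperplane arrangement (cf. \cite{DK}). The surfaces in
Proposition \ref{prop:Roth} are the Roth surfaces of B. Ilic \cite{I},
to whom their description as divisors on scrolls is due.
\end{remark}

\section{Curve sections which lie on cones}\label{sec:cones}

\noindent Here we examine the points from which a general curve
section of $X$ is projected with degree at least three. The notation
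introduced now remains in force throughout the paper.

\begin{notation and remarks}\label{nar:basic}
Let $X \subset \PP^r$ be a smooth irreducible nondegenerate complex
surface of degree $d$, codimension $c=r-2 \geq 3$ and sectional genus
$g$, and let $H$ be its hyperplane class.
\begin{itemize}
\item[(A)] We fix an integer $a \geq 1$ with
$h_a = h^0(X,\omega_X(2-a)) \geq 1$ and put
\begin{equation*}
\ell := \min\{h_a,\,c-2\}.
\end{equation*}
By Riemann-Roch and Kodaira vanishing, $h_1 = g+\chi(\cO_X)-1$.

\item[(B)] Let $\HH = \{h=0\} = \PP^{c+1}$ be a hyperplane such that
$\cC := X \cap \HH$ is smooth, and let $V$ be the space of linear forms
on $\HH$. We write $\PP(V)$ for the space of one-dimensional subspaces
of $V$. For $\beta \in H^0(X,\omega_X(j))$ we denote by
$\beta_{\cC} \in H^0(\cC,\omega_{\cC}(j-1))$ the residue of $\beta/h$
along $\cC$.

\item[(C)] We use the general position theorem (see
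\cite[Chapter III, \S 1]{ACGH}): a general hyperplane section of a
nondegenerate integral curve is reduced and in linearly general
position. In particular, a general secant line of $\cC$ or of $X$ is
not trisecant.

\item[(D)] For a point $v \in \HH$, let $V_v \subset V$ be the space of
forms which vanish at $v$. Projection from $v$ gives a morphism
$\varphi_v : \cC \to T_v$ onto a nondegenerate curve
$T_v \subset \PP^c$. Let $\mu(v)$ be its degree. If $\mu(v) \geq 3$,
the lines joining $v$ to $\cC$ fill up a component of the variety of
trisecant lines of $\cC$, which has dimension at most one. This
component determines $v$. Hence only finitely many points $v$ have
$\mu(v) \geq 3$.

\item[(E)] Choose $0 \neq \lambda_0 \in V_v$. For $y \in V$ and
$\alpha \in H^0(X,\omega_X(2-a))$ we put
\begin{equation*}
\tau_{v,y}(\alpha) := \Tr_{\varphi_v}\big(y^a\alpha_{\cC}/\lambda_0\big),
\end{equation*}
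a rational $1$-form on $T_v$. Another choice of $\lambda_0$ multiplies
the map $\tau_{v,y}$ by a nonzero rational function on $T_v$.
\end{itemize}
\end{notation and remarks}

\begin{proposition}\label{prop:Roth}
Let $\HH$ be general and let $v \in \HH$ be a point with
$\mu := \mu(v) \geq 3$. Then
\begin{itemize}
\item[\rm (a)] There is a line $\LL \subset X$ with
$\LL \cap \HH = \{v\}$ such that the projection from $\LL$ maps $X$
onto the curve $T_v$.
\item[\rm (b)] $T_v$ is a rational curve of some degree $e \geq c$, and
there is a surjective morphism $f : X \to \PP^1$ such that
$\omega_X \cong \cO_X(\mu-3) \otimes f^*\cO_{\PP^1}(e-1)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a): The pairs $(\HH,v)$ with $X \cap \HH$ smooth and $\mu(v) \geq 3$
form a constructible set with finite fibres over $(\PP^r)^*$. As $\HH$
is general, our pair is a general point of an $r$-dimensional component
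$\Omega$ of this set. A general line $M$ joining $v$ to $\cC$ contains
three distinct points $x_1,x_2,x_3 \in \cC \setminus \{v\}$. The
tangent lines of $\cC$ at these points project onto the same tangent
line of $T_v$. So they differ from $M$ and lie in one plane through
$M$. Let $\Theta$ be an irreducible family of dimension $r+1$ of such
tuples $(\HH,v,x_1,x_2,x_3)$ which dominates $\Omega$.

Consider the map $\Theta \to X \times X$ given by $(x_1,x_2)$. Its
image has dimension at most $3$ by \ref{nar:basic}(C). Its fibres have
dimension at most $r-2$, because $\HH \supset M$. Hence equality holds
in both cases. Thus the lines $M$ form a $3$-dimensional family, and
for general $(x_1,x_2)$ in the image, a general hyperplane through $M$
occurs as $\HH$. The $3$-spaces $\langle T_{x_1}X,M\rangle$ and
$\langle T_{x_2}X,M\rangle$ therefore meet a general hyperplane through
$M$ in the same plane. So they coincide.

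Let $Y$ be the variety swept out by the lines $M$. It contains $X$, and
$\dim Y \geq 3$ since $Y$ carries a $3$-dimensional family of lines. At
a general point of a general line $M$, the tangent space of $Y$ lies in
$\langle T_{x_1}X,T_{x_2}X\rangle = \PP^3$. So $Y$ is a nonlinear
threefold whose tangent space is constant along $M$. Infinitely many of
these lines pass through a general point of $Y$. Hence the general
fibre of the Gauss map of $Y$ is a surface, and its closure is a plane
because such fibres are linear (see \cite[Chapter I, \S 2]{Z}). Thus
$Y$ is swept out by an irreducible one-dimensional family of planes
$\Pi_t$.

By Bertini's theorem $Y \cap \HH$ is an irreducible surface. It
contains the cone over $\cC$ with vertex $v$, so it equals this cone.
As $T_v$ is not a line, every line on the cone passes through $v$. So
$v \in \Pi_t$ for all $t$. The linear space $\LL := \bigcap_t \Pi_t$
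therefore meets a general hyperplane, and so it is a line. The
projection from $\LL$ maps $Y$, and hence $X$, onto a curve. As
$\LL \cap \HH = \{v\}$, this curve is $T_v$.

It remains to see that $\LL \subset X$. A general plane $\Pi_t$
contains a curve of $X$, so there is a point $x \in X \cap \LL$.
Suppose that $X \cap \LL$ is finite. Then it is a curvilinear subscheme
of the smooth surface $X$, so its ideal
$\mathfrak{a} \subset \cO_{X,x}$ is generated by a regular sequence of
length two. The blow-up of $X$ along $X \cap \LL$ is the closure in
$X \times \PP^c$ of the graph of the projection. Its fibre over $x$ is
the line in $\PP^c$ defined by the two-dimensional quotient
$\mathfrak{a}/\mathfrak{m}_x\mathfrak{a}$ of the space of linear forms
vanishing on $\LL$. This line lies in $T_v$, which is impossible.
\smallskip

(b): The linear forms vanishing on $\LL$ generate $\cO_X(H-\LL)$. So
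the projection is a morphism $X \to T_v$, and $(H-\LL)^2=0$. Let
$f : X \to T'$ be its Stein factorization. Distinct fibres of $f$ are
disjoint, so they cannot lie in one plane through $\LL$. Hence
$T' \to T_v$ is birational. Since
\begin{equation*}
\LL \cdot (H-\LL) = H \cdot (H-\LL) = d-1 > 0,
\end{equation*}
the line $\LL$ dominates $T'$, and $T' \cong \PP^1$. Let $F$ denote the
class of a fibre. Then $H-\LL \sim eF$ with $e = \deg T_v \geq c$.
Moreover $H \cdot F = \mu$, whence $d = e\mu+1$.

Two linear forms which restrict to coordinates on $\LL$, together with
the section of $\cO_X(H-eF)$ which defines $\LL$, give a surjection
\begin{equation*}
f^*\big(\cO_{\PP^1}^{\oplus 2} \oplus \cO_{\PP^1}(e)\big)
\longrightarrow \cO_X(1).
\end{equation*}
The inclusion $X \subset \PP^r$ factors through the resulting morphism
from $X$ to the associated $\PP^2$-bundle. So $X$ is a divisor in this
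bundle, and its class is $\mu H+F$ because $d=e\mu+1$. The canonical
class of the bundle is $-3H+(e-2)F$, and the adjunction formula
completes the proof.
\end{proof}

\begin{corollary}\label{cor:U}
Let $\HH$ be general and let $U \subset H^0(X,\omega_X(2-a))$ be a
general subspace of dimension $\ell$. Then
\begin{itemize}
\item[\rm (a)] The map $\alpha \mapsto \alpha_{\cC}$ is injective on
$U$.
\item[\rm (b)] For general $y \in V$ and every $v \in \HH$ with
$\mu(v) \geq 3$, the map $\tau_{v,y}$ is injective on $U$.
\end{itemize}
\end{corollary}

\begin{proof}
(a): Any subspace $U$ of dimension $\ell$ is separated by $\ell$
general points of $X$, in the sense that only $0 \in U$ vanishes at all
of them. A general hyperplane contains such a set of points.
\smallskip

(b): The condition is open in $(U,y)$ and concerns finitely many points
$v$. So it suffices to find one suitable pair $(U,y)$ for a given $v$.
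We use the notation of Proposition \ref{prop:Roth}. As $h_a \geq 1$,
restriction to a general fibre of $f$ shows that $a \leq \mu-1$. Let
\begin{equation*}
\Sigma := f^*H^0(\PP^1,\cO_{\PP^1}(e-1)) \subset H^0(X,\omega_X(3-\mu))
\end{equation*}
and let $y$ be a linear form with $y(v) \neq 0$. As
$\dim \Sigma = e \geq \ell$, it is enough to show that $\tau_{v,y}$ is
injective on $y^{\mu-1-a}\Sigma$.

Let $0 \neq \sigma \in \Sigma$, and put
$\eta := \lambda_0^{\mu-2}\sigma_{\cC} \neq 0$ and $z := y/\lambda_0$.
The powers $1,z,\ldots,z^{\mu-1}$ are a basis of the function field of
$\cC$ over that of $T_v$. For $0 \leq j \leq \mu-2$ the $1$-form
$z^j\eta$ is regular on $\cC$, so its trace to the rational curve $T_v$
is zero. Since the trace map is not identically zero, we get
\begin{equation*}
\tau_{v,y}(y^{\mu-1-a}\sigma) = \Tr_{\varphi_v}(z^{\mu-1}\eta) \neq 0.
\qedhere
\end{equation*}
\end{proof}

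\section{Critical pencils on a general curve section}\label{sec:pencils}

\noindent From now on $\HH$ and $U$ are as in Corollary \ref{cor:U}. We
introduce a residue condition on pencils of hyperplane sections of
$\cC$, and we prove that a general net contains no pencil satisfying
it. The basic estimate is the following one.

\begin{lemma}\label{lem:log}
Let $\ell \leq k < n$ and let $x_1,\ldots,x_n \in \mathbb{C}^{k+1}$ be
vectors, any $k+1$ of which are linearly independent. Let
$b_1,\ldots,b_n \in U^*$ be such that $b_1,\ldots,b_\ell$ are a basis.
Let $D \subset \PP^k$ be the set of classes of linear forms $w$ on
$\mathbb{C}^{k+1}$ for which some $0 \neq \alpha \in U$ satisfies the
following two conditions, where $I_w := \{i \mid w(x_i)=0\}$:
\begin{itemize}
\item[\rm (i)] $b_i(\alpha)=0$ for all $i \in I_w$;
\item[\rm (ii)] $\sum_{i \notin I_w} b_i(\alpha)\lambda(x_i)/w(x_i)=0$
for every linear form $\lambda$ which vanishes at all $x_i$ with
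$i \in I_w$.
\end{itemize}
Then $D$ is closed and $\dim D \leq \ell-1$.
\end{lemma}

\begin{proof}
Let $N_i \subset \PP^k$ be the hyperplane $w(x_i)=0$, and let
$\mathcal{K}$ be the kernel of the map
\begin{equation*}
(\mathbb{C}^{k+1})^* \otimes \cO_{\PP^k} \longrightarrow
\bigoplus_i \cO_{N_i}, \qquad \lambda \longmapsto (\lambda(x_i))_i .
\end{equation*}
Fix $w_0 \in \PP^k$ and put $I := I_{w_0}$. The vectors $x_i$ with
$i \in I$ are independent, so there are linear forms $\lambda_i$ with
$\lambda_i(x_j)=\delta_{ij}$ for $i,j \in I$. Near $w_0$ the sheaf
$\mathcal{K}$ is free. A basis consists of the sections
$w(x_i)\lambda_i$ for $i \in I$, together with a basis of the space of
constant forms $\lambda$ which vanish at all $x_i$ with $i \in I$.

Each $\alpha \in U$ defines a map $\mathcal{K} \to \cO_{\PP^k}(-1)$ by
$\lambda \mapsto \sum_i b_i(\alpha)\lambda(x_i)/w(x_i)$. Its values at
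$w_0$ on the above basis are the left-hand sides of (i) and (ii). So $D$ is
the degeneracy locus of the induced map
$U \otimes \cO_{\PP^k} \to \mathcal{K}^*(-1)$, and hence it is closed.
By (i) it is disjoint from
$N_1 \cap \cdots \cap N_\ell = \PP^{k-\ell}$. Therefore
$\dim D \leq \ell-1$.
\end{proof}

\begin{notation and definition}\label{def:critical}
Let $y \in V$.
\begin{itemize}
\item[(A)] Let $u,w \in V$ be linearly independent. Put
$\Gamma := \cC \cap \{u=0\}$ and $\Gamma_0 := \Gamma \cap \{w=0\}$. We
call $(u,w)$ a \textit{critical pair} for $y$ if $\Gamma$ is reduced,
$y$ has no zero on $\Gamma$, and there is some $0 \neq \alpha \in U$
such that
\begin{itemize}
\item[(i)] $\alpha_{\cC}$ vanishes on $\Gamma_0$, and
\item[(ii)] for every quadratic form $q$ which vanishes on $\Gamma_0$
we have
\begin{equation*}
\sum_{x \in \Gamma \setminus \Gamma_0}
\res_x \frac{y^{a-1}q\,\alpha_{\cC}}{uw} = 0.
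\end{equation*}
\end{itemize}
For fixed $u$, this depends only on the class of $w$ in
$\PP(V/\langle u\rangle)=\PP^c$.

\item[(B)] By a pencil (resp. a net) we mean a subspace of $V$ of
dimension two (resp. three). A pencil $P$ with $y \notin P$ is called
\textit{critical} for $y$ if a general pair $(u,w) \in P \times P$ is
critical for $y$. Both notions are constructible conditions on the data
involved.
\end{itemize}
\end{notation and definition}

\begin{lemma}\label{lem:pairs}
Let $y \in V$ be general. Then the following statements hold.
\begin{itemize}
\item[\rm (a)] For general $u \in V$, the classes
$w \in \PP(V/\langle u\rangle)$ such that $(u,w)$ is critical for $y$
form a set of dimension at most $c-3$.
\item[\rm (b)] Let $v \in \HH$ be any point with $y(v) \neq 0$. Then a
general pair $(u,w) \in V_v \times V_v$ is not critical for $y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): The set $\Gamma=\{x_1,\ldots,x_d\} \subset \PP^c$ is in linearly
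general position. Put $b_i(\alpha) := \res_{x_i}(y^a\alpha_{\cC}/u)$.
This is a nonzero multiple of the value of $\alpha_{\cC}$ at $x_i$. We
may assume that $x_1,\ldots,x_\ell$ are general points of $\cC$, and
then $b_1,\ldots,b_\ell$ are a basis of $U^*$ by Corollary
\ref{cor:U}(a). Taking $q=y\lambda$ with $\lambda \in V$, we see that
the classes $w$ in question lie in the set $D$ of Lemma \ref{lem:log},
with $k=c$. Finally $\dim D \leq \ell-1 \leq c-3$.
\smallskip

(b): Let $u \in V_v$ be general. The set
$T_v \cap \{u=0\} = \{t_1,\ldots,t_n\} \subset \PP^{c-1}$ is in linearly
general position, and we may assume that $t_1,\ldots,t_\ell$ are
general points of $T_v$. The set $\Gamma \setminus \{v\}$ is the union
of the fibres $\varphi_v^{-1}(t_i)$, each of which consists of $\mu(v)$
distinct points. For a form $y' \in V$ put
\begin{equation*}
b_i(\alpha) := \sum_{x \in \varphi_v^{-1}(t_i)}
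\res_x \frac{y^{a-1}y'\alpha_{\cC}}{u}.
\end{equation*}
We claim that $b_1,\ldots,b_\ell$ are a basis of $U^*$ for a suitable
$y'$.

If $\mu(v)=1$, take $y'=y$ and argue as in (a). If $\mu(v)=2$, write
$\varphi_v^{-1}(t_i)=\{x_i,x_i'\}$. The points $v,x_1',\ldots,x_\ell'$
are linearly independent, so we can choose $y'$ to vanish at
$x_1',\ldots,x_\ell'$ but not at $v$. Then $y'(x_i) \neq 0$ for
$i \leq \ell$. So $b_i$ is a nonzero multiple of the evaluation at the
general point $x_i$, and Corollary \ref{cor:U}(a) applies again. If
$\mu(v) \geq 3$, take $y'=y$. Then $b_i(\alpha)$ is a nonzero multiple
of the value of $\tau_{v,y}(\alpha)$ at $t_i$, and the claim follows
from Corollary \ref{cor:U}(b).

Now let $w \in V_v$ be general, so that $\Gamma_0 \subset \{v\}$. If
$(u,w)$ were critical, the quadrics $q=y'\lambda$ with
$\lambda \in V_v$ would give
\begin{equation*}
\sum_{i=1}^n b_i(\alpha)\frac{\lambda(t_i)}{w(t_i)} = 0 \quad
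\mbox{for all } \lambda \in V_v .
\end{equation*}
So $w$ would lie in the set $D \subset \PP^{c-1}$ of Lemma
\ref{lem:log}. This is impossible, as $\dim D \leq c-3$.
\end{proof}

\begin{proposition}\label{prop:net}
Let $W \subset V$ be a general net and let $y \in W$ be general. Then
$W$ contains no pencil which is critical for $y$.
\end{proposition}

\begin{proof}
By constructibility we may first fix a general $y \in V$ and then take
a general net $W$ through $y$. These nets form a variety of dimension
$2c-2$. Suppose that the statement fails. Then there is an irreducible
locally closed family $Z$ of critical pencils $P$ such that the nets
$P+\langle y\rangle$ are dense in this variety. In particular
$\dim Z \geq 2c-2$. We view the members of $Z$ as lines in
$\PP(V)=\PP^{c+1}$ and denote by $\mathbb{B}$ the closure of their
union.

Assume first that $\mathbb{B}=\PP(V)$. Then the members of $Z$ through
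a general point $u$ form a family of dimension at least
$(2c-2)+1-(c+1)=c-2$. This contradicts Lemma \ref{lem:pairs}(a).

So $\mathbb{B}$ is a proper irreducible subvariety of $\PP(V)$. The
projection from $y$ maps a general member of $Z$ onto a general line of
$\PP(V/\langle y\rangle)=\PP^c$. Hence $\mathbb{B}$ is a hypersurface
which is generically finite over $\PP^c$. By Bertini's theorem, the
preimage in $\mathbb{B} \setminus \{y\}$ of a general line of $\PP^c$
is irreducible and generically reduced. Thus a general plane $\PP(W)$
through $y$ cuts $\mathbb{B}$ in an integral curve of degree
$\deg \mathbb{B}$. This curve contains a member of $Z$. Therefore
$\mathbb{B}$ is a hyperplane which does not contain $y$, that is,
$\mathbb{B}=\PP(V_v)$ for a point $v \in \HH$ with $y(v) \neq 0$.

The pencils in $V_v$ form a variety of dimension $2c-2$, so $Z$ is
dense in it. This contradicts Lemma \ref{lem:pairs}(b).
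\end{proof}

\section{The relation bundle of a general projection}

\noindent We now recall Lazarsfeld's bundle and translate Proposition
\ref{prop:net} into a statement about maps from this bundle to line
bundles.

\begin{notation and remarks}\label{nar:bundle}
Let $\pi : X \to \PP^3$ be the projection defined by $h$ and three
further general linear forms. Since $h$ is general, $\pi$ is a general
projection. It restricts to the map from $\cC$ to the plane
$\PP^2=\{h=0\}$ given by a general net $W \subset V$, and this map is
an immersion.
\begin{itemize}
\item[(A)] The morphism $\pi$ is finite and birational onto a surface
$\overline{X}=\{\Phi=0\}$ of degree $d$. By the classical theorem on
general projections of smooth surfaces, its fibres have length at most
three (cf. \cite{L1}).

\item[(B)] Complete the coordinates of $\PP^3$ to coordinates of
$\PP^r$ by linear forms $s_1,\ldots,s_{c-1}$. Let $q_1,\ldots,q_N$ be
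the monomials of degree at most two in the $s_j$, so that
$N=\binom{c+1}{2}$. A scheme of length at most three imposes
independent conditions on quadrics. So, by (A) and Nakayama's lemma,
the $q_i$ define an exact sequence
\begin{equation}\label{eq:E}
0 \longrightarrow \cE \longrightarrow \cA \longrightarrow \pi_*\cO_X
\longrightarrow 0,
\end{equation}
where
\begin{equation*}
\cA := \cO_{\PP^3} \oplus \cO_{\PP^3}(-1)^{\oplus (c-1)} \oplus
\cO_{\PP^3}(-2)^{\oplus \binom{c}{2}}.
\end{equation*}
As $\pi_*\cO_X$ is Cohen-Macaulay of codimension one, $\cE$ is locally
free of rank $N$.

\item[(C)] Duality for $\pi$ gives an inclusion
$\pi_*\omega_X \subset \omega_{\overline{X}}=\cO_{\overline{X}}(d-4)$.
So a section $\beta \in H^0(X,\omega_X(j))$ with $j \leq 3$ corresponds
to a unique form $A_\beta$ of degree $d-4+j$ on $\PP^3$, its adjoint
polynomial. For $\alpha \in U$ we define
\begin{equation*}
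\widetilde{\alpha} : \cE \longrightarrow \cO_{\PP^3}(-a-2), \qquad
(g_1,\ldots,g_N) \longmapsto \frac{1}{\Phi}\sum_{i=1}^N g_iA_{q_i\alpha}.
\end{equation*}
The sum is divisible by $\Phi$, because its restriction to
$\overline{X}$ is the image of $(\sum_i g_iq_i)\alpha=0$. Note that
$\widetilde{\alpha}$ depends linearly on $\alpha$.
\end{itemize}
\end{notation and remarks}

\begin{lemma}[Lazarsfeld]\label{lem:Lazarsfeld}
The bundle $\cG := \cE^*(-2)$ is $0$-regular and $c_1(\cG)=d-c-1$.
\end{lemma}

\begin{proof}
By Serre duality we need the vanishing of $H^2(\cE(-1))$, $H^1(\cE)$
and $H^0(\cE(1))$. By \eqref{eq:E}, the first group is
$H^1(X,\cO_X(-1))$, which is zero by Kodaira vanishing. The other two
vanish because $X$ is connected and nondegenerate. Finally
\begin{equation*}
c_1(\cG) = d+(c-1)+2\binom{c}{2}-2N = d-c-1. \qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{prop:surjective}
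The map $\cE \to U^* \otimes \cO_{\PP^3}(-a-2)$ given by the
$\widetilde{\alpha}$ is surjective outside a finite subset of $\PP^3$.
\end{proposition}

\begin{proof}
It suffices to prove surjectivity along the plane $\{h=0\}$. So suppose
that, for some $0 \neq \alpha \in U$, the map $\widetilde{\alpha}$
vanishes at a point $o$ of this plane. Let $P \subset W$ be the pencil
of forms vanishing at $o$, and let $y \in W$ be general, so that
$y(o) \neq 0$. We show that $P$ is critical for $y$, in contradiction
to Proposition \ref{prop:net}.

Let $(u,w)$ be a general basis of $P$. As $\cC \to \PP^2$ is an
immersion, $\Gamma=\cC \cap \{u=0\}$ is reduced. Also $y$ has no zero on
$\Gamma$, and $\Gamma_0=\pi^{-1}(o)$. We lift $u,w,y$ to linear forms on
$\PP^3$ and set $y=1$. Then $h,u,w$ are affine coordinates, $w$ is a
coordinate on the line $M := \{h=u=0\}$, and $o \in M$ is the point
$w=0$.

Let $\beta \in H^0(X,\omega_X(j))$ with $j \leq 3$. Up to a constant
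factor which does not depend on $\beta$ and which we suppress, we have
$\beta = A_\beta\, dh \wedge du/\Phi_w$, where
$\Phi_w=\partial\Phi/\partial w$. On $M$ the polynomial $\Phi$ has
degree $d$, and $A_\beta$ has degree less than $d$. Hence
\begin{equation}\label{eq:fractions}
\frac{A_\beta}{\Phi}\Big|_M = \sum_{x \in \Gamma}
\frac{\res_x(\beta_{\cC}/u)}{w-w(x)}.
\end{equation}
Indeed, if $M$ is transversal to $\overline{X}$, then
$\res_x(\beta_{\cC}/u)=A_\beta(x)/\Phi_w(x)$ and \eqref{eq:fractions}
is the partial fraction expansion. In general one replaces $u$ by
$u-\varepsilon$ and lets $\varepsilon$ tend to zero. Both sides are
continuous in $\varepsilon$ since $\Gamma$ is reduced.

As $h,u$ is a regular sequence on $\cO_X$, the restriction $\cE|_M$ is
the kernel of the surjection $\cA|_M \to \pi_*\cO_\Gamma$. Put
$b_x := \res_x(\alpha_{\cC}/u)$. By \eqref{eq:fractions}, for a local
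section $(g_i)$ of $\cE|_M$ we have
\begin{equation}\label{eq:value}
\widetilde{\alpha}(g_1,\ldots,g_N) = \sum_{x \in \Gamma}
b_x\,\frac{\sum_i g_i(w)q_i(x)}{w-w(x)}.
\end{equation}
By assumption this function vanishes at $w=0$ for every section defined
near $o$.

Let $x \in \Gamma_0$. Choose constants $\gamma_i$ such that
$\sum_i \gamma_iq_i$ equals $1$ at $x$ and $0$ at the other points of
$\Gamma_0$. Then $(w\gamma_i)$ is a section of $\cE|_M$ near $o$, and
\eqref{eq:value} gives $b_x=0$. This is condition (i) of
\ref{def:critical}(A).

Next, let $q$ be a quadratic form which vanishes on $\Gamma_0$. Modulo
$h$ and $u$ we may write $q=q'+w\lambda$, where $\lambda$ is a linear
form and $q'=\sum_i\gamma_iq_i$ has constant coefficients. Then $q'$
vanishes on $\Gamma_0$, so $(\gamma_i)$ is a section of $\cE|_M$ near
$o$. Now \eqref{eq:value} gives
\begin{equation*}
\sum_{x \in \Gamma \setminus \Gamma_0} b_x\frac{q'(x)}{w(x)}=0.
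\end{equation*}
On the other hand, condition (i) and the residue theorem on $\cC$ give
\begin{equation*}
\sum_{x \in \Gamma \setminus \Gamma_0} b_x\lambda(x) =
\sum_{x \in \Gamma} \res_x\frac{y^{a-1}\lambda\,\alpha_{\cC}}{u} = 0.
\end{equation*}
The sum of these two equations is condition (ii) of
\ref{def:critical}(A).
\end{proof}

\section{The regularity bound}

\noindent The purpose of this section is to prove the following
theorem, to derive its consequences and to compare it with examples.

\begin{theorem}\label{thm:main}
Let $X \subset \PP^r$ be a smooth irreducible nondegenerate complex
surface of degree $d$ and codimension $c \geq 3$. Let $a \geq 1$ be an
integer such that
\begin{equation*}
\ell = \min\{h^0(X,\omega_X(2-a)),\,c-2\} \geq 1.
\end{equation*}
Then $\reg(X) \leq d-c+1-a(\ell-1)$.
\end{theorem}

The proof rests on two more lemmas.

\begin{lemma}\label{lem:standard}
Let $\mathcal{F}$ and $\mathcal{F}'$ be coherent sheaves on $\PP^3$.
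\begin{itemize}
\item[\rm (a)] If $\mathcal{F}$ is $m$-regular and some map
$\mathcal{F} \to \mathcal{F}'$ is an isomorphism outside a finite set,
then $\mathcal{F}'$ is $m$-regular.
\item[\rm (b)] If $\mathcal{F}$ is $0$-regular and locally free outside
a finite set, then all exterior powers of $\mathcal{F}$ are
$0$-regular.
\end{itemize}
\end{lemma}

\begin{proof}
(a): The maps $H^i(\mathcal{F}(t)) \to H^i(\mathcal{F}'(t))$ are
surjective for all $i \geq 1$ and all $t$.
\smallskip

(b): A $0$-regular sheaf $\mathcal{F}'$ has a resolution whose $i$-th
term is a direct sum of copies of $\cO_{\PP^3}(-i)$ (see
\cite[Section 1.8]{L2}). After tensoring with $\mathcal{F}$ we obtain a
complex whose $i$-th term is $i$-regular, whose homology in degree zero
is $\mathcal{F} \otimes \mathcal{F}'$ and whose higher homology has
finite support. Hence $\mathcal{F} \otimes \mathcal{F}'$ is
$0$-regular. By induction all tensor powers of $\mathcal{F}$ are
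$0$-regular, and the exterior powers are direct summands of these.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $U' \subset U$ be a subspace of dimension $j$, and let $\cE'$ be
the kernel of the map $\cE \to (U')^* \otimes \cO_{\PP^3}(-a-2)$. Then
$\cE'$ is $(d-c+1-aj)$-regular.
\end{lemma}

\begin{proof}
We dualize and twist. By Proposition \ref{prop:surjective} we get an
exact sequence
\begin{equation*}
0 \longrightarrow U' \otimes \cO_{\PP^3}(a) \longrightarrow \cG
\longrightarrow \cG' \longrightarrow 0,
\end{equation*}
in which $\cG'$ is locally free of rank $\rho := N-j$ outside a finite
set $S$. By Lemma \ref{lem:Lazarsfeld} and this sequence, $\cG'$ is
$0$-regular and $c_1(\cG')=d-c-1-aj$. On $\PP^3 \setminus S$ we have
\begin{equation*}
{\textstyle\bigwedge^{\rho-1}}\cG' \cong (\cG')^* \otimes \det\cG'
\cong \cE'(d-c+1-aj).
\end{equation*}
The sheaf $\cE'$ is reflexive, being the kernel of a map of vector
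bundles. So this isomorphism extends to a map
$\bigwedge^{\rho-1}\cG' \to \cE'(d-c+1-aj)$ on $\PP^3$. We conclude by
Lemma \ref{lem:standard}.
\end{proof}

\noindent {\bf Proof of Theorem \ref{thm:main}.} Put
$m := d-c+1-a(\ell-1)$ and choose a basis $\alpha_1,\ldots,\alpha_\ell$
of $U$. Consider the subsheaves
\begin{equation*}
\cE_0 := \bigcap_{j} \ker\widetilde{\alpha}_j \quad \mbox{and} \quad
\cE_i := \bigcap_{j \neq i} \ker\widetilde{\alpha}_j \quad
(1 \leq i \leq \ell)
\end{equation*}
of $\cE$. By Lemma \ref{lem:kernel} all of them are $m$-regular. If
local sections $\xi_i$ of $\cE_i$ satisfy $\xi_1+\cdots+\xi_\ell=0$,
then $\widetilde{\alpha}_i(\xi_i)=0$, so each $\xi_i$ lies in $\cE_0$.
Thus addition gives an exact sequence
\begin{equation*}
0 \longrightarrow \cE_0^{\oplus(\ell-1)} \longrightarrow
\cE_1 \oplus \cdots \oplus \cE_\ell \longrightarrow \cE ,
\end{equation*}
and the image of the last map is $m$-regular. By Proposition
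\ref{prop:surjective} this image agrees with $\cE$ outside a finite
set. So $\cE$ is $m$-regular by Lemma \ref{lem:standard}(a). In
particular $\cE(m)$ has nonzero sections, whence $m>0$.

Now we use \eqref{eq:E}. As $H^1(\cE(m-1))=0$, every section of
$\cO_X(m-1)$ has the form $\sum_i g_iq_i$ with forms $g_i$ on $\PP^3$.
So it is the restriction of a form on $\PP^r$. For $i=1,2$ the group
$H^i(X,\cO_X(m-1-i))$ embeds in $H^{i+1}(\cE(m-1-i))=0$. Hence the
ideal sheaf of $X$ is $m$-regular. \qed

\begin{corollary}\label{cor:main}
Let $X \subset \PP^r$ be a smooth irreducible nondegenerate complex
surface of degree $d$, codimension $c \geq 3$ and sectional genus $g$.
\begin{itemize}
\item[\rm (a)] If $X$ is not ruled, then $\reg(X) \leq d-2c+4$.
\item[\rm (b)] Put $g' := g-h^1(X,\cO_X)$ if $X$ is ruled and $g' := g$
otherwise. Then
\begin{equation*}
\reg(X) \leq d-c+2-\min\{g',c-2\} \leq d-c+3-\min\{g',c-1\}.
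\end{equation*}
\item[\rm (c)] If $p_g(X) \geq c-2$, then $\reg(X) \leq d-3c+7$.
\item[\rm (d)] If $\reg(X) \geq d-c+1-t$ with $0 \leq t \leq c-4$, then
$X$ is ruled and $g-h^1(X,\cO_X) \leq t+1$.
\end{itemize}
\end{corollary}

\begin{proof}
(a): As $X$ has nonnegative Kodaira dimension, we have
$\chi(\cO_X) \geq 0$ and $K_X \cdot H \geq 0$, so that $d \leq 2g-2$.
Clifford's theorem and Riemann-Roch then give
\begin{equation*}
c+2 \leq h^0(\cC,\cO_{\cC}(1)) \leq \frac{d}{2}+1 \leq g.
\end{equation*}
Hence $h_1 \geq g-1 \geq c+1$, and Theorem \ref{thm:main} applies with
$a=1$ and $\ell=c-2$.
\smallskip

(b): If $X$ is not ruled, this follows from (a). If $X$ is ruled, then
$p_g=0$ and $h_1=g'$. For $g' \geq 1$ we apply Theorem \ref{thm:main}
with $a=1$, and for $g'=0$ we use Lazarsfeld's bound \eqref{eq:EG}.
\smallskip

(c): Apply Theorem \ref{thm:main} with $a=2$ and $\ell=c-2$.
\smallskip

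(d): We have $\reg(X) \geq d-2c+5$, so $X$ is ruled by (a). If
$g' \geq t+2$, then (b) would give $\reg(X) \leq d-c-t$.
\end{proof}

\begin{example}\label{ex:scroll}
Let $a \geq 1$, $c \geq 3$ and $d=(a+1)c+b$ with $b \geq 0$. Let
$Y=S(1,1,c-2) \subset \PP^{c+2}$ be the smooth rational normal
threefold scroll of degree $c$, with hyperplane class $H$ and ruling
plane $F$. The class $(a+1)H+bF$ is very ample, and a general member
$X$ of it is a smooth nondegenerate surface of degree $d$ and
codimension $c$. By adjunction
\begin{equation*}
\omega_X(2-a) \cong \cO_X((c-2+b)F),
\end{equation*}
so that $h_a \geq c-1$. Let $\LL$ be a fixed line section of $Y$. Then
$\LL \not\subset X$ and
\begin{equation*}
\operatorname{length}(X \cap \LL) = a+1+b = d-(a+1)(c-1).
\end{equation*}
Together with Theorem \ref{thm:main}, this shows that the largest
regularity $R$ of a smooth nondegenerate surface of degree $d$ and
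codimension $c$ with $h_a \geq c-2$ satisfies
\begin{equation*}
d-(a+1)(c-1) \leq R \leq d-(a+1)(c-1)+2a.
\end{equation*}
For $a=1$ the surface $X$ is a rational conic bundle of sectional genus
$c-1+b$ with $\reg(X) \geq d-2c+2$. So the bound of Corollary
\ref{cor:main}(b) cannot be lowered by more than $2$.
\end{example}

\end{document}
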